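\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Kw}{\mathrm{Kw}}
\newcommand{\re}{\operatorname{Re}}

\title{\bfseries Talagrand's Operator Cotype Problem for $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Talagrand's operator cotype inequality and Kwapie\'n's decomposition hold on
commutative $C^*$-algebras, but fail on general Banach spaces. We decide both
problems for every $C^*$-algebra. The decomposition, and the inequality for
$q=2$, hold exactly on the subhomogeneous algebras. On every other
$C^*$-algebra, the best constant in the inequality for $q>2$ has order
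$\sqrt{q/(q-2)}$. For rank-one $n\times n$ matrices, the best constant in the
decomposition has order $(\log n)^{1/3}$. We also show that on arbitrary Banach
spaces the inequality holds with the $(p,1)$-summing norm if and only if
$p\le q/2$.
\end{abstract}

\section{Introduction}

For a finite sequence $x=(x_i)$ in a real or complex Banach space $X$, write
\[
R(x)=\E\Big\|\sum_i\varepsilon_ix_i\Big\|,\qquad
G(x)=\E\Big\|\sum_ig_ix_i\Big\|,\qquad
S(x)=\max_{\eta_i=\pm1}\Big\|\sum_i\eta_ix_i\Big\|,
\]
with independent random signs $\varepsilon_i$ and independent standard
Gaussians $g_i$. Given an operator $U:X\to Y$, the quantities $C_q^r(U)$,
$C_q^g(U)$ and $\|U\|_{q,1}$ are the best constants with which
$(\sum_i\|Ux_i\|^q)^{1/q}$ is bounded by a multiple of $R(x)$, $G(x)$ and
$S(x)$, respectively. The letters $c,C$ stand for positive universal constants.

For $2\le q<\infty$, let $T_q(X)$ be the least $L\le\infty$ for which
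\[
C_q^r(U)\le L\max\{C_q^g(U),\|U\|_{q,1}\}
\tag{1.1}
\]
holds for all operators $U$ with domain $X$. Talagrand proved that
$T_q(\ell_\infty^n)\le C$ and asked whether the same bound holds for every
space \cite[Section 19.1]{Talagrand2021}. For the theory of operators on $C(K)$
behind this question, see \cite{MST1991,Talagrand1992,Junge1996}. Wu
\cite{Wu2026} recently used Walsh--Hadamard matrices to construct
$n$-dimensional spaces with $T_2(X_n)\ge c\sqrt{\log n}$.

This leaves open whether the positive result extends from $C(K)$ to its
noncommutative counterparts, and in particular to the algebra $M_n$ of complex
$n\times n$ matrices with the operator norm. Recall that a $C^*$-algebra is
\emph{subhomogeneous} if its irreducible representations have uniformly bounded
finite dimension.

\begin{theorem}\label{thm:cotype}
Let $A$ be a $C^*$-algebra. If $A$ is subhomogeneous, then
$\sup_{q\ge2}T_q(A)<\infty$. Otherwise $T_2(A)=\infty$ and
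\[
c\sqrt{\frac q{q-2}}\le T_q(A)\le C\sqrt{\frac q{q-2}}
\qquad(2<q<\infty).
\]
Moreover, $T_2(M_n)\ge c\sqrt{\log\log n}$ for $n\ge3$.
\end{theorem}

The lower bounds are the new part of this theorem. The upper bound for $q>2$
follows from Pisier's factorization theorem \cite{Pisier1986}, whose proof we
include in order to track the constant.

Following \cite{Wu2026}, let $\Kw(X)$ be the least $K\le\infty$ such that every
finite sequence in $X$ splits as $x_i=x_i'+x_i''$, with $x_i',x_i''\in X$ and
\[
G(x')\le K\,R(x),\qquad S(x'')\le K\,R(x).
\tag{1.2}
\]
Kwapie\'n's problem \cite[Problem 1.3]{BL2014} amounts to asking for a
universal bound on $\Kw(X)$. The Bernoulli theorem of Bednorz and Lata{\l}a
\cite{BL2014} says that $\Kw(\ell_\infty(\Gamma))\le C$ for every set $\Gamma$.
The triangle inequality gives
\[
T_q(X)\le2\,\Kw(X),
\tag{1.3}
\]
so Wu's spaces answer Kwapie\'n's question negatively. For matrices we obtain a
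much larger lower bound than the one given by (1.3) and
Theorem~\ref{thm:cotype}.

\begin{theorem}\label{thm:kwapien}
Let $n\ge2$. There is a sequence of rank-one projections in $M_n$ for which
\textup{(1.2)} forces $K\ge c(\log n)^{1/3}$. Conversely, if every $x_i\in M_n$
is a scalar multiple of a partial isometry, for instance if it has rank one,
then \textup{(1.2)} can be achieved with $K\le C(\log n)^{1/3}$.
\end{theorem}

\begin{corollary}\label{cor:kwapien}
A $C^*$-algebra $A$ satisfies $\Kw(A)<\infty$ if and only if it is
subhomogeneous.
\end{corollary}

In particular, Kwapie\'n's decomposition fails for the compact operators on
Hilbert space. The closest earlier phenomenon that we know concerns matrices
with independent entries. As Bandeira and van Handel discuss in \cite{BvH2016},
examples of Seginer and Sodin show that a sparse matrix of random signs can have
a much smaller norm than its Gaussian counterpart, depending on the pattern of
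its entries. For unrestricted coefficients we have not determined the order of
$\Kw(M_n)$. It lies between $(\log n)^{1/3}$ and the bound $(\log n)^{1/2}$
given by the noncommutative Khintchine inequality.

Our last result identifies the changes of exponent that make (1.1) true on all
Banach spaces.

\begin{theorem}\label{thm:exponents}
Let $2\le q,s<\infty$ and $1\le p<\infty$. There is a constant $L=L(p,q,s)$
such that
\[
C_q^r(U)\le L\max\{C_s^g(U),\|U\|_{p,1}\}
\]
for all operators between Banach spaces if and only if $s<q$ or $p\le q/2$.
Moreover, every operator satisfies
\[
C_{2p}^r(U)\le24\,\|U\|_{p,1}.
\tag{1.4}
\]
\end{theorem}

The proof of (1.4) adapts Talagrand's random selection argument for the
Alon--Milman theorem \cite{Talagrand1995}. The negative part uses Wu's spaces.

\subsection*{Statement on A.I. Use}
The results and the text of this paper were produced by an A.I. model (Claude).

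\section{Proof of Theorem 1.1}

We begin with two lemmas on matrices. We use the Kahane inequality
$\E\|\sum_i\varepsilon_ix_i\|^2\le2R(x)^2$ from \cite{LO1994} without further
comment.

\begin{lemma}\label{lem:sum}
Every finite sequence $(y_l)$ in $M_n$ satisfies $\sum_l\|y_l\|\le4n\,S(y)$.
\end{lemma}

\begin{proof}
Let $v,w$ be independent and uniform in $\{-1,1\}^n$. Two applications of
Kahane's inequality give
$\E|\langle y_lv,w\rangle|\ge\frac12\|y_l\|_{HS}\ge\frac12\|y_l\|$. Treating
real and imaginary parts separately gives
$\sum_l|\langle y_lv,w\rangle|\le2n\,S(y)$ for all $v,w$. Take expectations.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $u_1,\dots,u_M$ be independent and uniform in $\{\pm n^{-1/2}\}^n$, and let
$P_m=u_mu_m^T$. For every $a\in\mathbb R^M$,
\[
\Big(\E\Big\|\sum_ma_mP_m\Big\|^n\Big)^{1/n}
\le\frac{|\sum_ma_m|}{n}+C\Big(\frac{\|a\|_2}{\sqrt n}+\|a\|_\infty\Big).
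\]
\end{lemma}

\begin{proof}
For a unit vector $v\in\mathbb R^n$, the variables
$Z_m=n\langle u_m,v\rangle^2-1$ are independent, centered and uniformly
subexponential. Bernstein's inequality gives
\[
\mathbb P\Big(\Big|\sum_ma_mZ_m\Big|>C\big(\|a\|_2\sqrt t+\|a\|_\infty t\big)\Big)
\le2e^{-t}\qquad(t>0).
\]
Apply this with $t=n\log9+s$ on a $\frac14$-net of the sphere with at most
$9^n$ points. With probability at least $1-2e^{-s}$,
\[
\Big\|\sum_ma_m\Big(P_m-\frac In\Big)\Big\|
\le C\Big(\frac{\|a\|_2}{\sqrt n}+\|a\|_\infty\Big)\Big(1+\frac sn\Big).
\]
Integrating this tail bound proves the lemma.
\end{proof}

We also need the classical bound $C_2^g(I_{\ell_\infty^N})\le C\sqrt{N/\log N}$
for $N\ge2$; see \cite{GeissJunge1995}. Since $\max_l\|y_l\|\le C\,G(y)$, it
implies
\[
C_q^g(I_{\ell_\infty^N})\le C\Big(\frac N{\log N}\Big)^{1/q}\qquad(q\ge2).
\tag{2.1}
\]

\subsection*{The lower bound for matrices}

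Fix an integer $J\ge1$ and an exponent $2\le q\le2+1/J$. Set
\[
N=2^{8^J},\qquad n_j=4^{-j}N\quad(1\le j\le J).
\]
Since $\sum_jn_j\le N$, we can place diagonal blocks of sizes $n_1,\dots,n_J$
inside $M_N$. Write $y^{(j)}$ for the $j$-th diagonal block of $y\in M_N$. For
$i\le N$ and $j\le J$, choose independent uniform vectors
$u_{ji}\in\{\pm n_j^{-1/2}\}^{n_j}$. Define
\[
x_i=\bigoplus_{j=1}^J2^{-j}u_{ji}u_{ji}^T\in M_N
\]
and
\[
U:M_N\longrightarrow\ell_\infty^N,\qquad
(Uy)_i=\frac1J\sum_{j=1}^J2^j\langle y^{(j)}u_{ji},u_{ji}\rangle .
\]
Then $(Ux_i)_i=1$ and $\|U\|\le2^{J+1}/J$.

First consider the Rademacher cotype. Let $W_j$ be the norm of the $j$-th block
of $\sum_i\varepsilon_ix_i$. Averaging over both the vectors and the signs,
Lemma~\ref{lem:frame} and Khintchine's inequality give
\[
(\E W_j^{n_j})^{1/n_j}\le C2^{-j}\Big(\sqrt{N/n_j}+1\Big)\le C.
\]
As $J\le n_J\le n_j$, we get $\E\max_jW_j\le CJ^{1/n_J}\le C$. We may therefore
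fix the vectors so that $R(x)\le C$, and then
\[
C_q^r(U)\ge cN^{1/q}.
\tag{2.2}
\]

Next, we have $q\le3$ and $\log N=8^J\log2$. Hence (2.1) gives
\[
C_q^g(U)\le C\,\frac{2^J}J\,\frac{N^{1/q}}{(\log N)^{1/3}}
\le C\,\frac{N^{1/q}}J.
\tag{2.3}
\]

Finally, let $(y_l)$ be a sequence in $M_N$ with $S(y)\le1$, and put
$a_{jl}=2^j\|y_l^{(j)}\|$. Then $a_{jl}\le2^j$, and Lemma~\ref{lem:sum} applied
in the $j$-th block gives $\sum_la_{jl}\le4N2^{-j}$. Thus
\[
\sum_l\Big(\sum_ja_{jl}\Big)^2
\le2\sum_{j\le j'}2^j\cdot4N2^{-j'}\le16JN.
\]
Also $J\|Uy_l\|\le\sum_ja_{jl}\le2^{J+1}$ and $(J+1)(q-2)\le2$. Therefore
\[
\sum_l\|Uy_l\|^q\le J^{-q}\,2^{(J+1)(q-2)}\cdot16JN\le64NJ^{1-q},
\]
and so
\[
\|U\|_{q,1}\le8N^{1/q}J^{-1/2}.
\tag{2.4}
\]

From (2.2)--(2.4) we obtain $T_q(M_N)\ge c\sqrt J$. Composing $U$ with the
compression to a corner extends this to larger matrices:
\[
T_q(M_n)\ge c\sqrt J
\qquad\text{whenever }n\ge2^{8^J}\text{ and }2\le q\le2+1/J.
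\tag{2.5}
\]
A rank-one operator shows that $T_q(X)\ge c$ for every $q$ and every nonzero
$X$. Together with (2.5), this proves $T_2(M_n)\ge c\sqrt{\log\log n}$.

\subsection*{Passing to $C^*$-algebras}

Suppose that $A$ is not subhomogeneous, and fix $n$. Choose an irreducible
representation $\pi$ on a Hilbert space $H$ of dimension at least $n$, and a
projection $e$ of rank $n$ on $H$. Then $Q(a)=e\pi(a)e$ defines a contraction
from $A$ to $M_n$. The normal extension of $\pi$ maps a direct summand of
$A^{**}$ isomorphically onto $B(H)$, so $Q^{**}$ has an isometric right
inverse. By the principle of local reflexivity, there is $V:M_n\to A$ with
$QV=I$ and $\|V\|\le2$. Composing with $Q$ and $V$ gives
\[
T_q(M_n)\le2T_q(A),\qquad\Kw(M_n)\le2\,\Kw(A).
\tag{2.6}
\]
Now (2.5) yields $T_2(A)=\infty$. For $2<q\le3$, the choice
$J=\lfloor1/(q-2)\rfloor$ gives the required lower bound on $T_q(A)$. For $q>3$
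the bound $T_q(A)\ge c$ suffices.

Suppose instead that $A$ is subhomogeneous. Then $A^{**}$ is a finite direct sum
of matrix algebras over commutative von Neumann algebras
\cite[Section IV.1.4]{Blackadar2006}. As a Banach space it is therefore
isomorphic to an $L_\infty$ space, and hence to a complemented subspace of some
$\ell_\infty(\Gamma)$. The Bernoulli theorem, applied to real and imaginary
parts, gives $\Kw(A^{**})<\infty$. Local reflexivity moves a decomposition from
$A^{**}$ into $A$ while fixing the given elements of $A$. Thus
\[
\Kw(A)\le2\,\Kw(A^{**})<\infty,
\tag{2.7}
\]
and (1.3) gives $\sup_qT_q(A)<\infty$.

\subsection*{The upper bound for $q>2$}

The next lemma is a form of Pisier's factorization theorem \cite{Pisier1986},
and the proof follows his perturbation method.

\begin{lemma}\label{lem:pisier}
Let $A$ be a unital $C^*$-algebra and let $U:A\to Y$ be $(q,1)$-summing. There
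is a state $\varphi$ on $A$ such that
\[
\|Ua\|^q\le6q\,\|U\|_{q,1}^q\,\varphi(a)\qquad(0\le a\le1).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the supremum of $(\sum_i\|Ua_i\|^q)^{1/q}$ over finite families
of positive elements with $\sum_ia_i=1$. Then $\kappa\le\|U\|_{q,1}$, and we
may normalize so that $\kappa=1$.

Fix $\delta>0$. Choose such a family $(a_i)$, and $(y_i^*)$ in the unit ball of
$\ell_{q'}(Y^*)$, so that the functionals $\psi_i=\re\,y_i^*\circ U$ satisfy
$\sum_i\psi_i(a_i)\ge1-\delta$. For all positive $b_i$ we have
$|\sum_i\psi_i(b_i)|\le\|\sum_ib_i\|$. The minimax theorem on the state space
gives states $\varphi_\pm$ such that $\pm\psi_i\le\varphi_\pm$ on positive
elements, for every $i$. Put $\varphi=(\varphi_++\varphi_-)/2$ and
$\omega_i=\varphi_+-\psi_i$. Then
\[
0\le\omega_i\le2\varphi,\qquad\sum_i\omega_i(a_i)\le\delta .
\]
Given $0\le a\le1$, let $r=(1-a)^{1/2}$ and $h=1-r$. We have $h^2\le a$ and
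$ra_ir\le2a_i+2ha_ih$. Hence
\[
\sum_i\psi_i(ra_ir)=\varphi_+(1-a)-\sum_i\omega_i(ra_ir)
\ge1-2\delta-6\varphi(a).
\]
Since $a+\sum_ira_ir=1$, the definition of $\kappa$ gives
\[
\|Ua\|^q\le1-\big(1-2\delta-6\varphi(a)\big)_+^q\le q\big(2\delta+6\varphi(a)\big).
\]
Let $\delta\to0$ and take a weak$^*$ cluster point of the states $\varphi$.
\end{proof}

Now let $A$ be any $C^*$-algebra, let $q>2$, and suppose $\|U\|_{q,1}=1$. By
local reflexivity $\|U^{**}\|_{q,1}=1$, so we may assume that $A$ is a von
Neumann algebra. For $0\le a\le1$, let $e_t=\mathbf1_{(t,1]}(a)$. The Riemann
sums of $\int_0^1e_t\,dt$ and $\int_0^12te_t\,dt$ converge in norm to $a$ and
$a^2$. Lemma~\ref{lem:pisier} and H\"older's inequality therefore give
\[
\|Ua\|\le C\int_0^1\varphi(e_t)^{1/q}\,dt
\le C\Big(\frac{q-1}{q-2}\Big)^{1-1/q}\varphi(a^2)^{1/q}
\le C\sqrt{\frac q{q-2}}\;\varphi(a^2)^{1/q}.
\tag{2.8}
\]
The last step uses $(1+\frac1{q-2})^{(q-2)/(2q)}\le e^{1/(2q)}$.

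If $(h_i)$ is self-adjoint and $R(h)\le1$, then $\|h_i\|\le1$ and
$\|\sum_ih_i^2\|\le\E\|\sum_i\varepsilon_ih_i\|^2\le2$. Applying (2.8) to the
positive and negative parts of each $h_i$ gives
$(\sum_i\|Uh_i\|^q)^{1/q}\le C\sqrt{q/(q-2)}$. Splitting a general sequence into
real and imaginary parts, we conclude that
\[
C_q^r(U)\le C\sqrt{\frac q{q-2}}\;\|U\|_{q,1}.
\]
This completes the proof of Theorem~\ref{thm:cotype}.

\section{Proof of Theorem 1.2}

\subsection*{The lower bound}

Set
\[
k=\lceil(\log n)^{1/3}\rceil,\qquad M=kn,\qquad N=kM=k^2n.
\]
Partition $\{1,\dots,N\}$ into blocks $I_1,\dots,I_M$ of size $k$. With $u_m$
and $P_m$ as in Lemma~\ref{lem:frame}, put $x_i=P_m$ for $i\in I_m$. The
coefficients $a_m=\sum_{i\in I_m}\varepsilon_i$ satisfy
\[
\|a\|_\infty\le k,\qquad\E\|a\|_2\le\sqrt N,\qquad\E\Big|\sum_ma_m\Big|\le\sqrt N.
\]
By that lemma, we may fix the vectors $u_m$ so that
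\[
R(x)\le Ck.
\tag{3.1}
\]

Consider any decomposition $x_i=x_i'+x_i''$ in $M_n$ with $S(x'')\le k^2/16$.
Lemma~\ref{lem:sum} gives $\sum_i\|x_i''\|\le N/4$. Since
$\langle x_iu_m,u_m\rangle=1$ for $i\in I_m$,
\[
\sum_m\sum_{i\in I_m}\re\langle x_i'u_m,u_m\rangle\ge\frac{3N}4.
\tag{3.2}
\]
Let $\gamma_m=\sum_{i\in I_m}g_i$. Let $\mu$ be the almost surely unique index
maximizing $|\gamma_m|$, and let $\sigma$ be the sign of $\gamma_\mu$. Then
\[
G(x')\ge\E\,\sigma\re\Big\langle\sum_ig_ix_i'u_\mu,u_\mu\Big\rangle
=\sum_{m,i}\E\big[\sigma g_i\mathbf1_{\{\mu=m\}}\big]\re\langle x_i'u_m,u_m\rangle .
\]
If $i\notin I_m$, the expectation on the right vanishes, as one sees by
reversing all the Gaussians in the block containing $i$. The $N$ expectations
with $i\in I_m$ are equal by symmetry, and their sum is
$\E\max_m|\gamma_m|\ge c\sqrt{k\log n}$. Hence (3.2) gives
$G(x')\ge c\sqrt{k\log n}$.

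Every decomposition therefore satisfies
\[
\max\{G(x'),S(x'')\}\ge c\min\{k^2,\sqrt{k\log n}\}\ge ck^2.
\]
By (3.1), condition (1.2) forces $K\ge ck\ge c(\log n)^{1/3}$.

\subsection*{The upper bound}

Let $x_i=\lambda_iw_i$, where $\lambda_i>0$ and $w_i$ is a nonzero partial
isometry. Normalize so that $R(x)=1$. Then
\[
\Big\|\sum_ix_i^*x_i\Big\|\le2,\qquad\Big\|\sum_ix_ix_i^*\Big\|\le2 .
\tag{3.3}
\]
Put $k=(\log2n)^{1/3}$. Let $x_i''=x_i$ if $\lambda_i>1/k$ and $x_i''=0$
otherwise, and let $x_i'=x_i-x_i''$.

For $\lambda_i>1/k$ and unit vectors $v,v'$,
\[
|\langle x_iv,v'\rangle|
=\lambda_i|\langle w_iv,w_iw_i^*v'\rangle|
\le k\,\|x_iv\|\,\|x_i^*v'\|.
\]
The Cauchy--Schwarz inequality and (3.3) give $S(x'')\le2k$.

To bound $G(x')$, let $\xi_i=g_i\mathbf1_{\{|g_i|>k\}}$. The contraction
principle gives
\[
G(x')\le k+\E\Big\|\sum_i\xi_iH_i\Big\|,\qquad
H_i=\begin{pmatrix}0&x_i'\\(x_i')^*&0\end{pmatrix}.
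\]
Here $\|H_i\|\le1/k$ and $\|\sum_iH_i^2\|\le2$. We have
\[
\E\cosh(k\xi_i/4)-1
\le\E\,e^{k|g_i|/4}\mathbf1_{\{|g_i|>k\}}
\le\E\,e^{k|g_i|-3k^2/4}\le2e^{-k^2/4}.
\]
The function $(\cosh t-1)/t^2$ increases with $|t|$, and $\xi_i$ is symmetric.
So for $\theta=k^2/4$,
\[
\E\,e^{\theta\xi_iH_i}\le I+2k^2e^{-k^2/4}H_i^2\le\exp(CH_i^2).
\]
For independent self-adjoint random matrices $Z_i$, Tropp's inequality
\cite[Lemma 3.4]{Tropp2012} states that
$\E\operatorname{tr}\exp(\sum_iZ_i)\le\operatorname{tr}\exp(\sum_i\log\E e^{Z_i})$.
The norm of $\sum_i\xi_iH_i$ is its largest eigenvalue, and hence
\[
\E\Big\|\sum_i\xi_iH_i\Big\|
\le\frac1\theta\log\operatorname{tr}\exp\Big(C\sum_iH_i^2\Big)
\le\frac{\log2n+C}\theta\le Ck.
\]
Thus $G(x')\le Ck$, which proves Theorem~\ref{thm:kwapien}.
Corollary~\ref{cor:kwapien} now follows from (2.6) and (2.7).

\section{Proof of Theorem 1.4}

We first prove (1.4), which settles the case $p\le q/2$. Normalize so that
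$\|U\|_{p,1}=R(x)=1$. Put
\[
a_i=\|Ux_i\|^p\le1,\qquad D=\Big(\sum_ia_i^2\Big)^{1/2}.
\]
We must show that $D^{1/p}\le24$, so we may assume $D\ge16$. Let $\delta_i$ be
independent $\{0,1\}$-valued variables with means $a_i/D$. The variable
$Z=\sum_i\delta_ia_i$ has mean $D$ and variance at most $D$. Therefore
$\mathbb P(Z\ge D/2)\ge3/4$.

Let
\[
W=S\big((\delta_ix_i)_i\big)=\sup_f\sum_i\delta_i|f(x_i)|,
\]
where $f$ runs over the real-linear real-valued functionals of norm at most one.
Symmetrization and the contraction principle \cite[Theorem 4.12]{LT1991} give
\[
\E W\le\sup_f\Big(\sum_if(x_i)^2\Big)^{1/2}
+2\,\E\sup_f\Big|\sum_i\varepsilon_i|f(x_i)|\Big|
\le\sqrt2+4\le6.
\]
So $\mathbb P(W\le12)\ge1/2$, and some outcome has both $Z\ge D/2$ and
$W\le12$. The definition of $\|U\|_{p,1}$ says that $Z\le W^p$. Hence
$D\le2\cdot12^p$, which proves (1.4).

Next suppose that $s<q$. Order the sequence so that $\|Ux_i\|$ is
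nonincreasing. The contraction principle, applied to the first $m$ terms, gives
\[
m^{1/s}\|Ux_m\|\le C_s^g(U)\,G(x_1,\dots,x_m)
\le C\sqrt{\log(m+1)}\;C_s^g(U)\,R(x).
\]
Since $\sum_mm^{-q/s}(\log(m+1))^{q/2}<\infty$, we obtain
$C_q^r(U)\le L(q,s)\,C_s^g(U)$.

Finally suppose that $s\ge q$ and $p>q/2$. We use the operators of
\cite{Wu2026}. For $n$ a power of two, let $H$ be the orthogonal
Walsh--Hadamard matrix and let $\rho=\sqrt{2\log2n}$. Let $U_n$ be the formal
identity from $\mathbb R^n$, normed by
$\max\{\|y\|_\infty,\|Hy\|_\infty/\rho\}$, to $\ell_\infty^n$. Since
$\E\|H\varepsilon\|_\infty\le\rho$, the standard basis has Rademacher average at
most $2$. With (2.1), this gives
\[
C_q^r(U_n)\ge\tfrac12n^{1/q},\qquad
C_s^g(U_n)\le C_q^g(U_n)\le C(n/\log n)^{1/q}.
\]
If $S(y)\le1$, then $\|y_l\|_\infty\le1$ for every $l$, and
\[
\sum_l\|y_l\|_\infty^p\le\sum_l\|y_l\|_\infty
\le n^{-1/2}\sum_{r=1}^n\sum_l|(Hy_l)_r|\le\rho\sqrt n.
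\]
Thus $\|U_n\|_{p,1}\le(\rho\sqrt n)^{1/p}=o(n^{1/q})$, because $2p>q$. No
constant $L$ works for all $n$, and Theorem~\ref{thm:exponents} is proved.

\end{document}
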